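\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{}[thm]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\DeclareMathOperator{\fcl}{fcl}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{A short proof of the Clark--Whittle tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Whittle proved that the non-sequential $k$-separations associated with a robust tangle of order $k$ can be displayed, up to equivalence, by a tree with bag vertices and flower vertices. We give a short, self-contained proof of their theorem in its original generality. The tree is grown by inserting flowers at bag vertices, and no separation is altered once it has been displayed.
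\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Oxley, Semple, and Whittle \cite{OSW} showed that a single tree can represent every equivalence class of non-sequential $3$-separations of a $3$-connected matroid with nine or more elements. Separations that cross are represented at special vertices of the tree, by cyclically ordered partitions called flowers. Aikin and Oxley \cite{AO4} obtained a similar description of the $4$-separations of a $4$-connected matroid. Clark and Whittle \cite[Theorem~7.1]{CW} generalised both results by replacing the matroid with a connectivity system, and the connectivity hypothesis with a ``robust'' tangle of order $k$. Their theorem says that every maximal ``partial $(k,\cS)$-tree'' displays all of the ``$(k,\cS)$-separations'', up to equivalence. It has since been applied by Clark \cite{Clark} to trees of tangles, and by Siebertz \cite{Siebertz} to graphs of bounded cliquewidth.

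As far as we know, the original argument is the only proof in the literature. Elm \cite{Elm} derives a related tree structure from the decomposition theory of Cunningham and Edmonds \cite{CE}, but for a coarser equivalence relation. In this paper we give a short proof of the full theorem, which appears below as Theorem~\ref{main}. Two changes to the strategy of \cite{CW} account for the saving.

The first concerns the tree. In \cite{CW}, every separation that is not yet displayed must, up to equivalence, have a side inside a bag. The tree is therefore extended at a leaf, and it has to be modified so that the leaf matches the flower to be attached. This means moving elements through all of the existing flowers. We ask only that each such separation, up to equivalence, splits none of the branches at some bag vertex. We then construct a flower that splits none of those branches either, and put it in place of that vertex. The rest of the tree is untouched, and one argument covers leaves, internal vertices, and the start of the induction.

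The second concerns the flower. In \cite{CW}, it displays a maximal set of equivalence classes and, subject to this, has as few petals as possible. We begin with the four corners of two separations that cannot be uncrossed, and refine them into as \emph{many} petals as possible. Splitting one more petal is then already a contradiction, and flowers with two or three petals need no conformity arguments of their own. Loose petals are merged only at the end. With these changes, nothing corresponding to Lemmas~4.4--4.8, Lemmas~5.7--5.9, or results~6.4--6.9 of \cite{CW} is required. Nor do we use the second of the two axioms that \cite{CW} imposes on $\cS$.

The definitions and the elementary uncrossing arguments come from \cite{CW}, which builds on \cite{OSW}. We give the source of each such argument where it occurs, and we prove everything that we use. Treating the branches at a vertex as single elements is a familiar device. In particular, Clark \cite{Clark} uses it, following \cite{GGW}, to apply the theorem of \cite{CW} at each vertex of a tree of tangles. Flowers with at least four petals, ordered by refinement, are studied by Elm \cite{Elm}.

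Sections~\ref{basics} and~\ref{ksep} set out what we need about tangles and equivalence. Section~\ref{flowers} shows how to merge and split petals, and Section~\ref{conf} constructs the flowers that we insert. The insertion is carried out in Section~\ref{trees}, and the theorem follows in Section~\ref{mainsec}.

\section{Connectivity systems and robust tangles}
\label{basics}

A \textit{connectivity system} $(E,\lambda)$ consists of a finite set $E$ and a function $\lambda\colon 2^E\to\mathbb Z$ such that, for all $X,Y\subseteq E$,
\[
\lambda(X)=\lambda(E-X)
\quad\text{and}\quad
\lambda(X)+\lambda(Y)\geq\lambda(X\cup Y)+\lambda(X\cap Y).
\]
These two properties are \textit{symmetry} and \textit{submodularity}. Let $k$ be a positive integer. If $\lambda(X)\leq k$, then $X$ is \textit{$k$-separating}, and the unordered pair $(X,E-X)$ is a \textit{$k$-separation} with \textit{sides} $X$ and $E-X$. Taking $Y=E-X$ above gives $\lambda(X)\geq\lambda(E)$, so $E$ is $k$-separating whenever any set is.

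Following \cite{RS,GGRW}, we call a family $\cT$ of subsets of $E$ a \textit{tangle of order $k$} if
\begin{enumerate}
\item[(T1)] every member $A$ of $\cT$ has $\lambda(A)<k$;
\item[(T2)] whenever $\lambda(A)<k$, one of $A$ and $E-A$ belongs to $\cT$;
\item[(T3)] $E$ is not covered by three members of $\cT$, repetitions being allowed; and
\item[(T4)] no member of $\cT$ is the complement of a singleton.
\end{enumerate}
The tangle is \textit{robust} if (T3) holds with eight in place of three.

Throughout the paper, $\cT$ is a tangle of order $k$ in $(E,\lambda)$, and we suppress it from the terminology. A set is \textit{weak} if it is a subset of a member of $\cT$, and \textit{strong} otherwise. Thus every superset of a strong set is strong. A $k$-separation is \textit{strong} if both of its sides are. We refer to an application of the next lemma as \textit{uncrossing $X$ and $Y$}.

\begin{lemma}
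\label{uncross}
Let $X$ and $Y$ be $k$-separating. If one of $X\cap Y$ and $X\cup Y$ is strong and has a strong complement, then the other is $k$-separating.
\end{lemma}

\begin{proof}
By (T2), a strong set $Z$ with a strong complement has $\lambda(Z)\geq k$. Now apply submodularity.
\end{proof}

\section{Full closure and equivalent $k$-separations}
\label{ksep}

A set $F$ is \textit{fully closed} if it is strong and $k$-separating, and there is no non-empty weak set $W\subseteq E-F$ for which $F\cup W$ is $k$-separating. Taking $W=E-F$ shows that a fully closed set other than $E$ has a strong complement. The \textit{full closure} $\fcl(X)$ of a strong $k$-separating set $X$ is the intersection of the fully closed sets that contain $X$. It is immediate that $\fcl$ preserves inclusion, and that $\fcl(Y)=\fcl(X)$ for every $k$-separating set $Y$ with $X\subseteq Y\subseteq\fcl(X)$.

For strong $k$-separating sets $X$ and $X'$, write $X\to X'$ if $X\subseteq X'$ and $X'-X$ is weak. A \textit{chain} from $X_0$ to $X_m$ is a sequence $X_0\to X_1\to\cdots\to X_m$, where $m\geq0$. The two lemmas of this section condense what we need from \cite[Section~3]{CW}.

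\begin{lemma}
\label{chain}
Let $X$ be a strong $k$-separating set.
\begin{enumerate}
\item[(i)] If there is a chain from $X$ to $X'$, then $\fcl(X')=\fcl(X)$.
\item[(ii)] The set $\fcl(X)$ is fully closed, and there is a chain from $X$ to $\fcl(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to show that, if $X\to X'$, then every fully closed set $F\neq E$ containing $X$ also contains $X'$. The set $F\cap X'$ contains $X$ and avoids the strong set $E-F$, so $F\cup X'$ is $k$-separating by uncrossing. As $X'-F$ is weak and $F$ is fully closed, $X'-F$ is empty.

For (ii), extend a chain from $X$ by proper inclusions for as long as possible. Its last term $F$ is fully closed, and (i) gives $\fcl(X)=\fcl(F)=F$.
\end{proof}

A $k$-separating set $X$ is \textit{sequential} if its complement is strong and has full closure $E$. A $k$-separation is \textit{non-sequential} if neither side is sequential. A $k$-separating set that is weak or empty is sequential, since its complement is strong by (T3) and has a chain to $E$. Hence the sides of a non-sequential $k$-separation are strong and non-empty.

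Strong $k$-separations $(R,G)$ and $(R',G')$ are \textit{equivalent} if
\[
\{\fcl(R),\fcl(G)\}=\{\fcl(R'),\fcl(G')\}.
\]
In that case, if one of them is non-sequential, then so is the other.

\begin{lemma}
\label{oneside}
Let $(R,G)$ be a non-sequential $k$-separation, and let $X$ be a strong $k$-separating set with $\fcl(X)=\fcl(R)$. Then $(X,E-X)$ is a strong $k$-separation equivalent to $(R,G)$.
\end{lemma}

\begin{proof}
Let $F=\fcl(R)$. Then $F\neq E$, so $E-F$ is strong, and hence so is $E-X$. Take a chain from $X$ to $F$. The complements of its terms, in reverse order, form a chain from $E-F$ to $E-X$. Thus $\fcl(E-X)=\fcl(E-F)$ by Lemma~\ref{chain}. The same argument with $R$ in place of $X$ gives $\fcl(G)=\fcl(E-F)$.
\end{proof}

Let $\cS$ be a family of $k$-separating sets, each of which is not sequential and has a strong complement. A \textit{$(k,\cS)$-separation} is a $k$-separation with both sides in $\cS$. In particular, it is non-sequential. The family $\cS$ is \textit{tree compatible} if
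\begin{enumerate}
\item[(S1)] every strong $k$-separation equivalent to a $(k,\cS)$-separation is itself a $(k,\cS)$-separation; and
\item[(S2)] a side of a strong $k$-separation belongs to $\cS$ whenever it has a subset in $\cS$.
\end{enumerate}
From now on, $\cS$ is a fixed tree compatible family. We use (S1) freely when passing to an equivalent separation. We never use (S2).

\section{Flowers}
\label{flowers}

A \textit{flower} is a partition $\Phi=(P_1,\ldots,P_n)$ of $E$ into non-empty strong sets, its \textit{petals}, such that all of the sets $P_i$ and $P_i\cup P_{i+1}$ are $k$-separating. Subscripts are read modulo $n$. The flower \textit{displays} each $k$-separation whose sides are unions of petals. An \textit{arc} is a union of at least one and at most $n-1$ cyclically consecutive petals. The complement of an arc is an arc, and every arc is strong. A flower \textit{refines} each flower that arises from it by merging runs of consecutive petals.

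A flower is an \textit{anemone} if every non-empty union of petals is $k$-separating. It is a \textit{daisy} if the $k$-separating non-empty unions of petals are precisely the arcs and $E$. The following lemma is due to Aikin and Oxley \cite{AO}.

\begin{lemma}
\label{types}
Every arc of a flower is $k$-separating, and every flower is an anemone or a daisy.
\end{lemma}

\begin{proof}
Let $(P_1,\ldots,P_n)$ be a flower. We may assume that $n\geq4$. Call a subset $I$ of $[n]=\{1,\ldots,n\}$ \textit{good} if $\bigcup_{i\in I}P_i$ is $k$-separating. Complements of good sets are good. By uncrossing, if $I$ and $J$ are good, then $I\cup J$ is good when $I\cap J\neq\emptyset$, and $I\cap J$ is good when $I\cup J\neq[n]$. Let $H$ be the graph on $[n]$ whose edges are the good pairs. Adding one vertex at a time shows that the vertex set of every connected subgraph of $H$ is good. As $H$ contains the cycle $1,2,\ldots,n$, every arc is $k$-separating.

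Suppose that the flower is not a daisy. Then some good set $I$ leaves at least two gaps in the cycle. Let $J$ consist of one gap and the two members of $I$ that bound it. Then $J$ is good and $I\cup J\neq[n]$, so $I\cap J$ is a good pair. It is a chord of the cycle, so $H$ has a vertex of degree at least three.

If a vertex $v$ has distinct neighbours $a$, $b$, and $c$, then $\{a,b\}$ is good, because it is the intersection of the good sets $\{a,v,b\}$ and $[n]-\{v,c\}$, whose union omits $c$. Thus the neighbours of a vertex of degree at least three are pairwise adjacent, and so they too have degree at least three. Since $H$ is connected, it follows that $H$ is complete. Hence the flower is an anemone.
\end{proof}

The \textit{$\cS$-order} of $\Phi$ is the least number of petals in a flower that displays, up to equivalence, the same $(k,\cS)$-separations as $\Phi$. All we need is that the $\cS$-order is at least three when $\Phi$ displays two inequivalent $(k,\cS)$-separations. This holds because a flower with at most two petals displays at most one $(k,\cS)$-separation.

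A petal $P$ is \textit{loose} if $P\subseteq\fcl(Q)$ for another petal $Q$, where $Q$ must be consecutive with $P$ unless the flower is an anemone. Loose petals can be merged away, as in \cite[Lemma~4.3]{CW}.

\begin{lemma}
\label{merge}
Let $P$ be a loose petal of a flower $\Phi$, and let $Q$ be as above. Then $P\cup Q$ and the remaining petals form a flower $\Phi'$, and every non-sequential $k$-separation displayed by $\Phi$ is equivalent to one displayed by $\Phi'$.
\end{lemma}

\begin{proof}
The petals of an anemone can be reordered, so we may assume that $P$ and $Q$ are consecutive. Then $\Phi'$ is a flower by Lemma~\ref{types}. Let $(R,G)$ be non-sequential and displayed by $\Phi$ but not by $\Phi'$, say with $Q\subseteq R$ and $P\subseteq G$. Uncrossing $R$ and $P\cup Q$, whose intersection is $Q$, shows that $R\cup P$ is $k$-separating. Since $P\subseteq\fcl(Q)\subseteq\fcl(R)$, we have $\fcl(R\cup P)=\fcl(R)$. By Lemma~\ref{oneside}, $(R,G)$ is equivalent to $(R\cup P,G-P)$, which $\Phi'$ displays.
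\end{proof}

The next lemma isolates a calculation from the proofs of \cite[Lemmas~5.5 and~5.6]{CW}.

\begin{lemma}
\label{split}
Let $P$ be a petal of a flower $\Phi$, and let $A$ and $B$ be arcs that partition $E-P$. Let $(R,G)$ be a $k$-separation such that $A\cap R$ and $B\cap G$ are strong.
\begin{enumerate}
\item[(i)] The set $A\cup(P\cap R)$ is $k$-separating.
\item[(ii)] If $P\cap R$ and $P\cap G$ are non-empty and strong, then replacing $P$ by these two sets, with $P\cap R$ next to $A$ and $P\cap G$ next to $B$, gives a flower.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of $R$ and $E-B$ is strong and has complement $B\cap G$, so $R-B$ is $k$-separating by uncrossing. The intersection of $R-B$ and $A$ is $A\cap R$, which is strong and avoids $B$. Hence their union $D=A\cup(P\cap R)$ is $k$-separating. This proves (i).

Let $Q$ be the petal of $A$ next to $P$. Each of $P$ and $P\cup Q$ has the arc $A\cup P$ as its union with $D$. Uncrossing each of them with $D$ shows that $P\cap R$ and $(P\cap R)\cup Q$ are $k$-separating. The same argument applies with $(A,R)$ and $(B,G)$ interchanged. Every other set that must be $k$-separating for (ii) is an arc of $\Phi$.
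\end{proof}

\section{Relative conformity}
\label{conf}

In this section, $\cB$ is a family of subsets of $E$ that is closed under complements and unions, and hence under intersections. A separation or flower \textit{lies in $\cB$} if its sides or petals belong to $\cB$. Full closure and equivalence keep their meaning in $(E,\lambda)$; they do not depend on $\cB$.

Let $\Phi$ be a flower in $\cB$, and let $(R,G)$ be a non-sequential $k$-separation in $\cB$. We say that $(R,G)$ \textit{$\cB$-conforms} with $\Phi$ if it is equivalent to a $k$-separation in $\cB$ that either is displayed by $\Phi$ or has a side inside a petal of $\Phi$. We say that $(R,G)$ \textit{crosses} a set $A$ if $A\cap R$ and $A\cap G$ are both non-empty. Finally, $(R,G)$ is \textit{$\Phi$-minimum} if no equivalent $k$-separation in $\cB$ crosses fewer petals of $\Phi$. The first lemma adapts \cite[Lemmas~5.2 and~5.3]{CW} to this setting.

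\begin{lemma}
\label{arc}
Let $\Phi$ be a flower in $\cB$, let $(R,G)$ be $\Phi$-minimum, and let $A$ be an arc crossed by $(R,G)$. Then $A\cap R$ and $A\cap G$ are both strong or both weak. If they are weak, then $A$ is sequential.
\end{lemma}

\begin{proof}
Suppose that one of the two sets is weak, say $A\cap G$. Some petal of $A$ meets $G$. This petal is strong, so it is not contained in $A\cap G$, and it is therefore crossed. Hence the partition $(R\cup A,G-A)$, which lies in $\cB$, crosses fewer petals than $(R,G)$. If $R\cup A$ were $k$-separating, then $R\to R\cup A$, and this partition would be equivalent to $(R,G)$ by Lemmas~\ref{chain} and~\ref{oneside}. Thus $\lambda(R\cup A)>k$, and submodularity gives $\lambda(A\cap R)<k$. The complement of $A\cap R$ contains a petal, so $A\cap R$ is weak by (T2). Finally, the chain $E-A\to E-(A\cap R)\to E$ shows that $A$ is sequential.
\end{proof}

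The next lemma is the main step of the proof. Note that a non-sequential $k$-separation is itself a flower with two petals.

\begin{lemma}
\label{key}
Assume that $\cT$ is robust. Let $(X,E-X)$ and $(Y,E-Y)$ be non-sequential $k$-separations in $\cB$ such that $(Y,E-Y)$ does not $\cB$-conform with the flower $(X,E-X)$. Then some flower $\Phi$ in $\cB$ displays both of them, and has the property that every non-sequential $k$-separation in $\cB$ $\cB$-conforms with $\Phi$.
\end{lemma}

\begin{proof}
A separation that fails to cross one of $X$ and $E-X$ has a side inside the other. Hence every $k$-separation in $\cB$ equivalent to $(Y,E-Y)$ crosses both, and so $(Y,E-Y)$ is $(X,E-X)$-minimum. Neither $X$ nor $E-X$ is sequential, so Lemma~\ref{arc} shows that all four parts of
\[
\Psi=\bigl(X\cap Y,\ Y-X,\ E-(X\cup Y),\ X-Y\bigr)
\]
are strong. By uncrossing, they are $k$-separating. The unions of consecutive parts are $X$, $Y$, and their complements. Thus $\Psi$ is a flower in $\cB$.

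Let $\Phi$ be a flower in $\cB$ that refines $\Psi$ and has as many petals as possible. Then $X$ and $Y$ are arcs of $\Phi$. Suppose that some non-sequential $k$-separation $(R,G)$ in $\cB$ does not $\cB$-conform with $\Phi$. We may take $(R,G)$ to be $\Phi$-minimum. It crosses some petal, and neither of its sides lies inside a petal.

\begin{claim}
\label{all}
Every petal of $\Phi$ is crossed by $(R,G)$.
\end{claim}

\begin{subproof}
Otherwise there are consecutive petals $A$ and $P$ such that $P$ is crossed and $A$ is not, say $A\subseteq R$. Let $B$ be the arc $E-(A\cup P)$. The arcs $A\cup P$ and $A\cup B$ are both crossed, the latter because $G\not\subseteq P$. Each meets $R$ in a superset of $A$, so by Lemma~\ref{arc} each meets $G$ in a strong set. That is, $P\cap G$ and $B\cap G$ are strong. By Lemma~\ref{arc} applied to $P$, so is $P\cap R$. Lemma~\ref{split}(ii) now gives a flower in $\cB$ that refines $\Psi$ and has more petals than $\Phi$, a contradiction.
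\end{subproof}

The separations $(X,E-X)$, $(Y,E-Y)$, and $(R,G)$ together divide $E$ into eight sets. As $\cT$ is robust, one of these sets is strong. Our assumptions do not depend on how the sides of the three separations are named, so we may assume that this set is $C\cap R$, where $C=X\cap Y$.

If $Y\subseteq\fcl(C)$, then $\fcl(C)=\fcl(Y)$, so $(Y,E-Y)$ is equivalent to $(C,E-C)$ by Lemma~\ref{oneside}. Since $C\in\cB$ and $C\subseteq X$, this contradicts the hypothesis of the lemma. Hence $Y\not\subseteq\fcl(C)$. List the petals of the arc $Y$ in order, starting from the end at which $C$ lies, and let $P$ be the first that is not contained in $\fcl(C)$. Let $A$ be the union of the earlier petals, and let $B=E-(A\cup P)$. Then $A$ and $B$ are arcs with
\[
C\subseteq A\subseteq\fcl(C)\quad\text{and}\quad E-Y\subseteq B.
\]
In particular, $A\cap R$ is strong. The arc $E-Y$ is not sequential, and it is crossed by \ref{all}, so it meets $G$ in a strong set by Lemma~\ref{arc}. Thus $B\cap G$ is strong too, and Lemma~\ref{split} applies.

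By Lemma~\ref{split}(ii) and the choice of $\Phi$, the non-empty sets $P\cap R$ and $P\cap G$ are not both strong. By Lemma~\ref{arc} they are both weak. Lemma~\ref{split}(i) now gives the chain
\[
A\to A\cup(P\cap R)\to A\cup P.
\]
Hence $P\subseteq\fcl(A)=\fcl(C)$ by Lemma~\ref{chain}, contrary to the choice of $P$.
\end{proof}

It remains to remove the loose petals.

\begin{thm}
\label{flowerthm}
Assume that $\cT$ is robust, and let $(X,E-X)$ be a $(k,\cS)$-separation in $\cB$. Then there is a flower $\Phi$ in $\cB$ such that
\begin{enumerate}
\item[(i)] $\Phi$ displays a separation equivalent to $(X,E-X)$;
\item[(ii)] every $(k,\cS)$-separation in $\cB$ $\cB$-conforms with $\Phi$; and
\item[(iii)] either $\Phi=(X,E-X)$, or $\Phi$ has $\cS$-order at least three and no loose petals.
\end{enumerate}
\end{thm}

\begin{proof}
If the flower $(X,E-X)$ satisfies (ii), we are done. Otherwise, let $(Y,E-Y)$ be a $(k,\cS)$-separation in $\cB$ that does not $\cB$-conform with it. In particular, these two separations are inequivalent. By Lemma~\ref{key}, some flower in $\cB$ satisfies (i) and (ii) and displays a separation equivalent to $(Y,E-Y)$. Choose such a flower $\Phi$ with as few petals as possible. Its $\cS$-order is at least three.

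Suppose that $\Phi$ has a loose petal, and let $\Phi'$ be given by Lemma~\ref{merge}. Then $\Phi'$ lies in $\cB$, each petal of $\Phi$ lies inside a petal of $\Phi'$, and $\Phi'$ displays, up to equivalence, each $(k,\cS)$-separation displayed by $\Phi$. Thus $\Phi'$ has all of the properties for which $\Phi$ was chosen, and fewer petals. This contradiction proves (iii).
\end{proof}

\section{Partial $(k,\cS)$-trees}
\label{trees}

A \textit{labelled tree} is a finite tree $T$ in which certain vertices, the \textit{bag vertices}, carry subsets of $E$ called \textit{bags}. The bags are pairwise disjoint, may be empty, and have union $E$. For a vertex $v$, each component of $T-v$ gives a \textit{branch at $v$}, namely the union of the bags in that component. Similarly, deleting an edge divides $E$ into two sets, and the edge \textit{displays} this partition. Consider the following conditions.
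\begin{enumerate}
\item[(P1)] Every edge displays a strong $k$-separation, and an edge joining two bag vertices displays a $(k,\cS)$-separation.
\item[(P2)] Every non-bag vertex is marked $\mathsf A$ or $\mathsf D$, and the edges at a vertex marked $\mathsf D$ are cyclically ordered.
\item[(P3)] The branches at a vertex marked $\mathsf A$ form an anemone that has $\cS$-order at least three and no loose petals.
\item[(P4)] The branches at a vertex marked $\mathsf D$, in the given cyclic order, form a daisy that has $\cS$-order at least three and no loose petals.
\end{enumerate}
A labelled tree satisfying these conditions \textit{displays} the $k$-separations that are displayed by its edges or by the flowers at its non-bag vertices. It is a \textit{partial $(k,\cS)$-tree} if, in addition,
\begin{enumerate}
\item[(P5)] every $(k,\cS)$-separation is equivalent to one that is displayed by $T$ or has a side inside a bag.
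\end{enumerate}
For partial $(k,\cS)$-trees $T$ and $T'$, write $T\preccurlyeq T'$ if every $(k,\cS)$-separation displayed by $T$ is equivalent to one displayed by $T'$. We call $T$ \textit{$\cS$-maximal} if $T\preccurlyeq T'$ always implies $T'\preccurlyeq T$.

Our induction maintains a weaker condition than (P5). For a bag vertex $u$, let $\cB_u$ be the family of sets $X\subseteq E$ such that each branch at $u$ is contained in $X$ or in $E-X$. This family is closed under complements and unions. Call a labelled tree $T$ \textit{admissible} if it satisfies (P1)--(P4) and
\begin{enumerate}
\item[(P5$'$)] every $(k,\cS)$-separation is equivalent to one that is displayed by $T$ or lies in $\cB_u$ for some bag vertex $u$.
\end{enumerate}

\begin{lemma}
\label{insert}
Assume that $\cT$ is robust. Let $T$ be an admissible tree, and let $(X,E-X)$ be a $(k,\cS)$-separation. Then some admissible tree $T'$ displays a separation equivalent to $(X,E-X)$, as well as every separation displayed by $T$.
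\end{lemma}

\begin{proof}
If $T$ itself does not serve, then by (P5$'$) we may assume that $(X,E-X)$ lies in $\cB_u$ for a bag vertex $u$. Let $U$ be the bag of $u$, and let $\Phi=(P_1,\ldots,P_n)$ be the flower given by Theorem~\ref{flowerthm} with $\cB=\cB_u$. As $\Phi$ lies in $\cB_u$, each branch at $u$ is contained in a petal.

Form $T'$ as follows. Replace $u$ by bag vertices $u_1,\ldots,u_n$, giving $u_i$ the bag $U\cap P_i$. Reattach each edge that was incident with $u$ to a vertex $u_i$ such that $P_i$ contains the corresponding branch. If $\Phi=(X,E-X)$, join $u_1$ to $u_2$. Otherwise, join all of $u_1,\ldots,u_n$ to a new non-bag vertex $v$. Using Lemma~\ref{types}, mark $v$ with $\mathsf A$ or $\mathsf D$ according to the type of $\Phi$, in the latter case with the cyclic order $(vu_1,\ldots,vu_n)$.

The bag of $u_i$ and the branches reattached at $u_i$ have union $P_i$. Hence the new edges display the separations $(P_i,E-P_i)$, and the flower at $v$, if $v$ is present, is $\Phi$. Each old edge displays the same separation as before, and it joins two bag vertices if and only if it did so before. Each old vertex other than $u$ has the same branches as before. It follows from parts (i) and (iii) of Theorem~\ref{flowerthm} that $T'$ satisfies (P1)--(P4) and displays the required separations.

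The family $\cB_w$ is unchanged for every old bag vertex $w\neq u$. To verify (P5$'$), we therefore need only consider a $(k,\cS)$-separation in $\cB_u$. By Theorem~\ref{flowerthm}(ii), it is equivalent either to a separation displayed by $\Phi$, and hence by $T'$, or to a separation $(R,G)$ in $\cB_u$ with $R\subseteq P_i$ for some $i$. The branches at $u_i$ are $E-P_i$ and some of the old branches at $u$. In the second case $(R,G)$ crosses none of these, so it lies in $\cB_{u_i}$.
\end{proof}

\section{Proof of the main theorem}
\label{mainsec}

The second assertion below is \cite[Theorem~7.1]{CW}.

\begin{thm}
\label{main}
Suppose that $\cT$ is a robust tangle of order $k$ in a connectivity system $(E,\lambda)$, and that $\cS$ is tree compatible. Then some partial $(k,\cS)$-tree displays a member of every equivalence class of $(k,\cS)$-separations. Moreover, every $\cS$-maximal partial $(k,\cS)$-tree does so.
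\end{thm}

\begin{proof}
The tree with one vertex $u$ and bag $E$ is admissible, since $\cB_u$ consists of all subsets of $E$. Starting from this tree, apply Lemma~\ref{insert} to each of the finitely many $(k,\cS)$-separations in turn. The resulting tree $T^*$ satisfies (P1)--(P4) and displays a member of every equivalence class. It therefore satisfies (P5), so it is a partial $(k,\cS)$-tree.

Now let $T$ be an $\cS$-maximal partial $(k,\cS)$-tree. Since $T^*$ displays a member of every class, $T\preccurlyeq T^*$. By maximality $T^*\preccurlyeq T$, so $T$ also displays a member of every class.
\end{proof}

Let $\cS_0$ consist of all $k$-separating sets that are not sequential and have a strong complement. The $(k,\cS_0)$-separations are exactly the non-sequential $k$-separations, so (S1) holds, and (S2) holds because $\fcl$ preserves inclusion. An $\cS_0$-maximal partial $(k,\cS_0)$-tree is called a \textit{maximal partial $k$-tree}. Taking $\cS=\cS_0$ gives \cite[Corollary~7.2]{CW}.

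\begin{cor}
\label{allseps}
A maximal partial $k$-tree for a robust tangle of order $k$ displays a member of every equivalence class of non-sequential $k$-separations.
\end{cor}

\subsection*{Vertically $k$-connected matroids}
Let $M$ be a matroid on $E$ with rank function $r$, and let $\lambda(X)=r(X)+r(E-X)-r(M)+1$. Let $k\geq2$, and suppose that $M$ is vertically $k$-connected in the loose sense of \cite{CW}, that is, every $(k-1)$-separation has a side of rank at most $k-2$. If $r(M)\geq\max\{8k-15,2\}$, then the sets of rank at most $k-2$ form a robust tangle of order $k$. Indeed, (T1) holds since $\lambda(X)\leq r(X)+1$, and (T2) is the connectivity hypothesis. A union of eight such sets has rank at most $8k-16<r(M)$, and (T4) holds since $r(M)\geq k$. Applying Corollary~\ref{allseps} to this tangle recovers \cite[Corollary~7.3]{CW}.

\end{document}
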